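\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\newcommand{\bk}{\Bbbk}
\newcommand{\Dbm}{\mathbf{D}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Dual}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\bnc}{\mathbf{nc}}
\DeclareMathOperator{\TT}{T}

\title[Dual braid monoid algebras of complex reflection groups]{Koszulity of dual braid monoid algebras for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josuat-Verg\`es and Nadeau proved that the dual braid monoid of a finite Coxeter group has a Koszul algebra, and conjectured the same for every well-generated complex reflection group. We prove this conjecture. As they predicted, the minimal resolution of the ground field is carried by the complex of decreasing factorizations of a Coxeter element. This holds for every compatible order on the reflections, and each interval of the order gives a further linear resolution. The complex need not be a ball, but we show that it is always contractible and homotopy Cohen--Macaulay. Its shellability, which was also conjectured, is obtained only in rank at most three. The resolution extends to the Garside category of $G_{31}$ and to the dual monoid of the free group.
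\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $W$ be a well-generated complex reflection group of rank $n$, with a Coxeter element $c$. Bessis~\cite{Bes03,Bes15} attached to this pair a Garside monoid, the \emph{dual braid monoid} $\Dbm(W)$, whose simple elements form the noncrossing partition lattice $NC(W)$. We study its algebra $\Alg(W):=\bk[\Dbm(W)]$ over a field $\bk$.

For real $W$, Josuat-Verg\`es and Nadeau~\cite{JVN} showed that $\Alg(W)$ is Koszul, extending work of Albenque and Nadeau~\cite{AN09} in types $A$ and $B$. Their minimal resolution of $\bk$ is indexed by the faces of the positive cluster complex. It is exact because this complex and its parabolic subcomplexes are balls, a fact that comes from the geometry of root systems. Yan and Zhu~\cite{YZ26} have since proved koszulity for crystallographic affine Coxeter groups, by means of exceptional modules over hereditary algebras.

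Neither source of cluster complexes is available for non-real groups. A substitute is proposed in~\cite[Section~9.1]{JVN}. One takes a \emph{compatible order} on the reflections below $c$, as constructed by M\"uhle~\cite{Muh15}, and forms the simplicial complex $\Delta^+$ of decreasing factorizations. Three statements are conjectured there: $\Alg(W)$ is Koszul, $\Delta^+$ carries the minimal resolution, and $\Delta^+$ is shellable. To our knowledge, all three were open.

\subsection{Outline of the results}

We prove the first two statements in full.

\begin{theo}\label{theo:main}
For every well-generated complex reflection group $W$ of rank $n$ and every field $\bk$, the algebra $\Alg(W)$ is Koszul, of global dimension $n$.
\end{theo}

This is the case $I=\{t : t\leq c\}$ of the next result, together with the value of $\dim\Delta^+$ given below.

\begin{theo}\label{theo:res_intro}
Fix any compatible order, and let $I$ be an interval of this order. The quotient of $\Alg(W)$ by the left ideal generated by $I$ has an explicit linear minimal free resolution. Its basis is indexed by the faces of $\Delta^+$ contained in $I$.
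\end{theo}

The complex $\Delta^+$ is not a ball in general: for $G(3,3,3)$, an edge can lie in three triangles (Example~\ref{exam}). It nevertheless has the main topological properties of a shellable ball.

\begin{theo}\label{theo:cm_intro}
For every compatible order, $\Delta^+$ is contractible and homotopy Cohen--Macaulay of dimension $n-1$. It is shellable if $n\leq 3$.
\end{theo}

We do not settle shellability for $n\geq4$. The difficulty in Theorem~\ref{theo:cm_intro} is that the link of a face is governed by several compatible orders at once, which need not agree. We compare them by an argument with syzygies.

Our proofs treat all groups in the same way. They take as input Theorems~\ref{theo:bessis} and~\ref{theo:muhle} below, whose published proofs use the classification and some computer checks. The way the resolution is assembled from simplicial chain complexes is taken from~\cite{JVN}, where a related construction of Kobayashi is credited. The link between koszulity and Cohen--Macaulay divisibility posets is classical, see~\cite{PRS98,RS10}.

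\subsection{Organization of the paper}

Section~\ref{sec:monoid} contains background and the properties of compatible orders that we need. Section~\ref{sec:complex} introduces the complexes and proves that they are contractible. Section~\ref{sec:koszul} builds the resolutions, describes the quadratic dual, and treats $G_{31}$ and free groups. Section~\ref{sec:cm} proves Theorem~\ref{theo:cm_intro}. Section~\ref{sec:persp} lists what remains open.

\section{The dual braid monoid}\label{sec:monoid}

\subsection{Noncrossing partitions}

Throughout, $W$ is a product of irreducible well-generated complex reflection groups, of total rank $n\geq1$, and $c$ is a product of Coxeter elements of the factors. Let $e$ be the identity and $\ell$ the length with respect to the set of all reflections. Write $u\leq w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. The interval $NC:=[e,c]$ is graded of rank $n$, with M\"obius function $\mu$. For $w\in NC$, let $\TT(w)$ be the set of reflections $t\leq w$.

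A \emph{word} is a finite sequence $g$ of reflections, and $\nc(g)$ denotes its product. It is a \emph{factorization} of $w$ if $\nc(g)=w$ and $g$ has $\ell(w)$ letters. It is \emph{below $w$} if it is a factorization of some $u\leq w$. These notions are preserved by \emph{Hurwitz moves}, which replace consecutive letters $(t,u)$ by $(tut^{-1},t)$ or by $(u,u^{-1}tu)$. This gives the following facts, which we use freely.
\begin{itemize}
\item A subword of a word below $w$ is below $w$. The letters of such a word are distinct, because $\ell(t^2)\leq1$.
\item A concatenation $g'g$ is below $w$ if and only if $g$ is below $w$ and $g'$ is below $w\nc(g)^{-1}$. Equivalently, $g'$ is below $w$ and $g$ is below $\nc(g')^{-1}w$.
\item If $u\leq v\leq w$, then $wv^{-1}\leq wu^{-1}$, and both $u^{-1}v$ and $v^{-1}w$ are $\leq u^{-1}w$.
\end{itemize}

\subsection{The Garside structure}

The monoid $\Dbm=\Dbm(W)$ has a generator $\mathbf t$ of degree $1$ for each $t\in\TT(c)$. Its relations identify any two factorizations of the same element $w\in NC$. Their common value is denoted $\mathbf w$, and we write $\bnc(g)$ when $w=\nc(g)$.

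\begin{theo}[{Bessis~\cite[Theorem~0.5.2]{Bes03}, \cite[Section~8]{Bes15}}]\label{theo:bessis}
The poset $NC$ is a lattice, and $\Dbm$ is a Garside monoid with Garside element $\mathbf c$. In particular, $\Dbm$ is cancellative and has greatest common right divisors. The map $w\mapsto\mathbf w$ is an isomorphism from $NC$ onto the poset of right divisors of $\mathbf c$.
\end{theo}

\subsection{Compatible orders}

\begin{defi}
Let $y\in NC$. A total order $\prec$ on $\TT(y)$ is \emph{compatible} if every $w\leq y$ of length $2$ has exactly one increasing factorization.
\end{defi}

\begin{theo}[{\cite{ABW07}, \cite[Theorem~1.3]{Muh15}; see also \cite[Proposition~3.4]{Muh14}}]\label{theo:muhle}
The lattice $NC$ is EL-shellable, and $\TT(c)$ has a compatible order.
\end{theo}

Both assertions pass from the irreducible factors to their product. In the rest of this section, $\prec$ is any compatible order on $\TT(y)$.

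\begin{lemm}\label{lem:rank2}
Let $w\leq y$ have length $2$, and write $\TT(w)=\{u_1\prec\dots\prec u_m\}$. The factorizations of $w$ are $u_1u_m$ and $u_iu_{i-1}$ for $2\leq i\leq m$.
\end{lemm}

\begin{proof}
The factorizations are the words $u_iu_{\pi(i)}$, for some permutation $\pi$ without fixed points. The one with $i=1$ is increasing, so $\pi(i)<i$ for all $i\geq2$. By induction $\pi(i)=i-1$ for these $i$, and then $\pi(1)=m$.
\end{proof}

This description is invariant under a cyclic shift of the indices. Hence a compatible order remains compatible under \emph{rotation}, which moves the smallest element to the top. It also remains compatible when restricted to $\TT(y')$ for $y'\leq y$, or when transported by conjugation to a conjugate of $y$ lying in $NC$.

For $w\leq y$, let $H_w$ be the $\bk$-vector space generated by the factorizations of $w$, subject to the following relations: the sum of all factorizations that agree with a given one outside two given consecutive positions is zero.

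The next statement is the EL property in the form we need (compare~\cite{Muh15,Muh14}). We include a proof that covers every compatible order. For real groups, the cycles that it uses appear in~\cite{LZ22}.

\begin{prop}\label{prop:increasing}
For every $w\leq y$, the decreasing factorizations of $w$ form a basis of $H_w$, and $w$ has exactly one increasing factorization.
\end{prop}

\begin{proof}
Let $k=\ell(w)$. The first assertion is clear for $k\leq1$, so let $k\geq2$. Factorizations of $w$ correspond to maximal chains of $[e,w]$, and this identifies $H_w$ with the top reduced cohomology of the open interval $(e,w)$. By shellability, $\dim H_w=(-1)^k\mu(e,w)$.

If a factorization has an ascent, Lemma~\ref{lem:rank2} shows that it is the lexicographically smallest term of one of the relations. So the decreasing factorizations span $H_w$.

Let $f=t_1\cdots t_k$ be decreasing. For $\sigma\in\mathfrak S_k$, consider the maximal chain whose $j$th element is the product of the subword of $f$ in positions $\{\sigma(1),\dots,\sigma(j)\}$. Let $f_\sigma$ be the corresponding factorization. The sum $\sum_\sigma\operatorname{sgn}(\sigma)f_\sigma$ is a cycle, since the terms of its boundary cancel in pairs. It therefore defines a linear form on $H_w$. If $i$ is the first integer moved by $\sigma$, then $f_\sigma$ begins with $t_1\cdots t_{i-1}t_{\sigma(i)}$, so it is lexicographically smaller than $f$. The matrix of these forms on the decreasing factorizations is thus unitriangular. This proves the first assertion.

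Now consider the ring with $\mathbb Z$-basis $\{[w] : w\leq y\}$, in which $[u][v]=[uv]$ if $u\leq uv\leq y$, and $[u][v]=0$ otherwise. We have just counted the decreasing factorizations, and the result reads
\[
\prod_{t\text{ decreasing}}(1-[t])=\sum_{w\leq y}\mu(e,w)[w].
\]
Invert both sides, using $[t]^2=0$ on the left and the definition of $\mu$ on the right. We get
\[
\prod_{t\text{ increasing}}(1+[t])=\sum_{w\leq y}[w],
\]
which is the second assertion.
\end{proof}

\begin{lemm}\label{lem:consecutive}
Let $w\leq y$, and let $q\prec r$ be consecutive elements of $\TT(w)$. Then the word $rq$ is below $w$.
\end{lemm}

\begin{proof}
Rotate the order on $\TT(w)$ until $r$ is the smallest element and $q$ the largest, and apply Proposition~\ref{prop:increasing} to this new order. Placing $r$ before the increasing factorization of $r^{-1}w$ gives an increasing factorization of $w$. So does placing $q$ after the increasing factorization of $wq^{-1}$. By uniqueness, these two words are equal. This word begins with $r$ and ends with $q$, so it has $rq$ as a subword.
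\end{proof}

\section{The complex of decreasing factorizations}\label{sec:complex}

\begin{defi}
Let $R$ be a word with letters in $\TT(y)$, repetitions allowed, and let $w\leq y$. The simplicial complex $\Delta(R,w)$ consists of the sets of positions in $R$ that carry a subword below $w$.

A \emph{segment} is the list, in decreasing order, of an interval (possibly empty) of some compatible order on $\TT(y)$. It is \emph{full} if it lists all of $\TT(y)$. If $F$ is the full segment of a compatible order on $\TT(c)$, we set $\Delta^+:=\Delta(F,c)$.
\end{defi}

We identify a face with the subword it carries. In the real case, $\Delta(R,w)$ is a version of the dual subword complexes of~\cite{STW}, and $\Delta^+$ is the positive cluster complex when the order comes from the $c$-sorting word~\cite[Appendix~A]{JVN}.

\begin{prop}\label{prop:contractible}
Let $I$ be a segment and $w\leq y$. If $I$ has a letter in $\TT(w)$, then $\Delta(I,w)$ is contractible. Otherwise $\Delta(I,w)=\{\varnothing\}$.
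\end{prop}

\begin{proof}
The second assertion is clear. For the first, we use induction on the length of $I$. Write $I=I'q$. If $q\notin\TT(w)$, then $\Delta(I,w)=\Delta(I',w)$. If $q$ is the only letter of $I$ in $\TT(w)$, then $\Delta(I,w)$ is a point.

In the remaining case, $\Delta(I,w)$ is obtained from $\Delta(I',w)$ by attaching a cone with apex $q$ over the subcomplex $\Delta(I',wq^{-1})$. Since $I$ is an interval, the successor $r$ of $q$ in $\TT(w)$ is a letter of $I'$. By Lemma~\ref{lem:consecutive}, $r\in\TT(wq^{-1})$. Both $\Delta(I',w)$ and $\Delta(I',wq^{-1})$ are therefore contractible by induction, and so is $\Delta(I,w)$.
\end{proof}

\begin{exam}\label{exam}
Let $W=G(d,d,3)$ with $d\geq3$. In the model of Bessis and Corran~\cite{BC06}, $\TT(c)$ consists of reflections $a_p$ for $p\in\mathbb Z/2d$, and $b_p$ for $p\in\mathbb Z/2$. The relations of length two are
\[
a_pa_{p+1}=a_{p+1}b_p=b_pa_p,\qquad a_pa_{p+2}=a_{p+2}a_{p+4}.
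\]
A compatible order is
\[
b_0\succ a_0\succ a_2\succ\dots\succ a_{2d-2}\succ b_1\succ a_1\succ a_3\succ\dots\succ a_{2d-1}.
\]
The facets of $\Delta^+$ are $b_0a_{2i}a_{2i+2}$, $a_{2i}a_{2i+2}b_1$ and $b_1a_{2i+1}a_{2i+3}$ for $0\leq i\leq d-2$, together with $a_{2i}b_1a_{2i+1}$ for $0\leq i\leq d-1$. The edge $a_2b_1$ lies in three of them.
\end{exam}

\section{Koszulity of the dual braid monoid algebra}\label{sec:koszul}

Write $\Alg=\Alg(W)$. A graded free resolution is \emph{linear} if the matrices of its maps have entries of degree $1$. Such a resolution is minimal. The algebra $\Alg$ is \emph{Koszul} if the module $\bk$ has a linear resolution; see~\cite{PP05} for the general theory.

\subsection{The minimal resolutions}

Let $I$ be a segment of a compatible order on $\TT(c)$. For $j\geq-1$, let $\CC_j$ be the vector space with basis the pairs $(\mathbf m,f)$, where $\mathbf m\in\Dbm$, $f$ is a $j$-dimensional face of $\Delta(I,c)$, and $\bnc(f)$ is a right divisor of $\mathbf m$. The algebra $\Alg$ acts by left multiplication on $\mathbf m$. By cancellativity, $\CC_j$ is a free module with basis $\varepsilon_f:=(\bnc(f),f)$. In particular $\CC_{-1}=\Alg$.

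For $f=\{t_0\succ\dots\succ t_j\}$, set
\[
\partial(\mathbf m,f):=\sum_{i=0}^j(-1)^i(\mathbf m,f\setminus t_i).
\]
This is well defined because $\nc(f\setminus t_i)\leq\nc(f)$. It is $\Alg$-linear and satisfies $\partial^2=0$. Moving $t_i$ to the front of $f$ by Hurwitz moves gives
\begin{equation}\label{eq:boundary}
\partial\varepsilon_f=\sum_{i=0}^j(-1)^i\,\mathbf r_i\,\varepsilon_{f\setminus t_i},
\qquad r_i=(t_0\cdots t_{i-1})\,t_i\,(t_0\cdots t_{i-1})^{-1}.
\end{equation}

\begin{theo}[Theorem~\ref{theo:res_intro}]\label{theo:res}
Let $\Alg I$ be the left ideal generated by the $\mathbf t$ with $t$ in $I$. Then
\[
0\lra\CC_{n-1}\stackrel{\partial}{\lra}\cdots\stackrel{\partial}{\lra}\CC_0\stackrel{\partial}{\lra}\CC_{-1}\lra\Alg/\Alg I\lra0
\]
is a linear free resolution.
\end{theo}

\begin{proof}
Linearity is shown by~\eqref{eq:boundary}. Since $\partial$ does not change $\mathbf m$, the complex $\CC$ is a direct sum of complexes of vector spaces, one for each $\mathbf m\in\Dbm$.

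Fix $\mathbf m$, and let $\mathbf w$ be the greatest common right divisor of $\mathbf m$ and $\mathbf c$. By Theorem~\ref{theo:bessis}, $\bnc(f)$ is a right divisor of $\mathbf m$ if and only if $\nc(f)\leq w$. The summand indexed by $\mathbf m$ is thus the augmented chain complex of $\Delta(I,w)$.

If $\mathbf m\in\Alg I$, then $I$ has a letter in $\TT(w)$, and the summand is exact by Proposition~\ref{prop:contractible}. Otherwise the summand is the line spanned by $\mathbf m$ in $\CC_{-1}$. The elements $\mathbf m$ of this second kind form a basis of $\Alg/\Alg I$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $I$ is full, then $\Alg/\Alg I=\bk$, so $\Alg$ is Koszul. The global dimension of $\Alg$ is the length of the minimal resolution of $\bk$, which is $\dim\Delta^++1$. This equals $n$ by Theorem~\ref{theo:cm} below, whose proof does not use the present section.
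\end{proof}

\subsection{The dual algebra}

A Koszul algebra is quadratic, so $\Alg$ is defined by its relations of length two. Its quadratic dual $\Dual$ has generators $x_t$ for $t\in\TT(c)$. The relations are $x_tx_u=0$ if the word $tu$ is not below $c$, and $\sum_{tu=w}x_tx_u=0$ for each $w\in NC$ of length $2$, where the sum is over the factorizations of $w$.

\begin{coro}
The algebra $\Dual$ is Koszul. The monomials $x_{t_1}\cdots x_{t_k}$, for $\{t_1\succ\dots\succ t_k\}\in\Delta^+$, form a basis of $\Dual$, and its Hilbert series is $\sum_{w\in NC}|\mu(e,w)|\,q^{\ell(w)}$.
\end{coro}

\begin{proof}
By Koszul duality, $\Dual$ is Koszul and $\dim\Dual$ is the total rank of the minimal resolution of $\bk$, namely the number of faces of $\Delta^+$. There is a linear map $\Dual\to\bigoplus_{w\in NC}H_w$ that sends a monomial to the class of its word if this word is below $c$, and to $0$ otherwise. By Proposition~\ref{prop:increasing}, it sends the stated monomials to a basis. Comparing dimensions shows that it is an isomorphism.
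\end{proof}

\subsection{Two other Garside structures}

The proof of Theorem~\ref{theo:res} uses only cancellativity, greatest simple divisors, and the acyclicity of the complexes attached to simple elements. We give two further applications.

The only exceptional group of rank at least $3$ that is not well-generated is $G_{31}$. Bessis~\cite{Bes15} replaces its dual monoid by a graded Garside category, described explicitly in~\cite{Gar23}. The objects are certain elements $u\in NC(E_8)$ of length $4$. The simple morphisms with source $u$, ordered by left divisibility, form the interval $[e,u]$, and the one indexed by $w$ has degree $\ell(w)$.

\begin{prop}
The algebra of the Garside category of $G_{31}$ is Koszul: the simple module at each object has a linear projective resolution.
\end{prop}

\begin{proof}
Fix an object $u$ and a full segment $F$ for $E_8$. Consider the pairs $(\mathbf m,f)$, where $\mathbf m$ is a morphism with source $u$, $f\in\Delta(F,u)$, and the simple morphism indexed by $\nc(f)$ is a left divisor of $\mathbf m$. Define $\partial$ as before, and let morphisms act by composition at the target of $\mathbf m$. By cancellativity, the pairs with a given $f$ span a projective module generated in degree $\#f$. The summand indexed by $\mathbf m$ is the augmented chain complex of $\Delta(F,w)$, where $w$ indexes the greatest simple left divisor of $\mathbf m$. It is exact unless $\mathbf m$ is the identity of $u$.
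\end{proof}

The second application answers the question raised in~\cite[Section~9.2]{JVN}. Bessis~\cite{Bes06} defined a dual monoid for the fundamental group of a disc with $n$ punctures and a base point on the boundary. It is cancellative and has greatest common divisors. Its simple elements are the classes of positively oriented simple loops. The factorizations of a simple element $w$ correspond to the systems of disjoint arcs, inside the loop $w$, that join the base point to each enclosed puncture. The arcs are read in their order at the base point.

Let $\Sigma_n$ be the simplicial complex of isotopy classes of systems of arcs that join the base point to distinct punctures and are disjoint away from the base point. It is contractible for $n\geq1$, see~\cite{Dam13} or~\cite[Section~3]{HV17}.

\begin{prop}
Over the algebra of the dual monoid of the free group, $\bk$ has a linear free resolution indexed by the faces of $\Sigma_n$.
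\end{prop}

\begin{proof}
For $f\in\Sigma_n$, let $\nc(f)$ be the ordered product of its arcs. The faces with $\nc(f)\leq w$ are those that can be drawn inside the loop $w$, so they form a copy of $\Sigma_{\ell(w)}$. The proof of Theorem~\ref{theo:res} now applies with $\Sigma_n$ in place of $\Delta(I,c)$.
\end{proof}

\section{The Cohen--Macaulay property}\label{sec:cm}

A pure simplicial complex is \emph{homotopy Cohen--Macaulay} if the link of every face, including the empty face, is $(d-1)$-connected, where $d$ is the dimension of that link. Every pure shellable complex has this property.

In the first two subsections we fix $y\in NC$, and all words have their letters in $\TT(y)$. Different segments may come from different compatible orders. We call a word $R$ \emph{spherical} if $\Delta(R,w)$ is $(\ell(w)-2)$-connected for every $w\leq y$. Here $(-1)$-connected means having a vertex, and there is no condition for $w=e$.

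\subsection{Collapsing a segment}

Let $I$ be a segment, $R$ a word, and $w\leq y$. Define
\[
\Omega_I:=\big\{g\in\Delta(R,w) : I\text{ has a letter in }\TT(w\nc(g)^{-1})\big\}.
\]
This is a subcomplex of $\Delta(R,w)$, which may have no faces at all. Let $K_I$ be the union of $\Delta(R,w)$ and the cone $o*\Omega_I$, where $o$ is a new vertex. If $\Omega_I$ has no faces, the cone is omitted.

\begin{lemm}\label{lem:collapse}
The complexes $\Delta(IR,w)$ and $K_I$ are homotopy equivalent. If $F$ is a full segment, then $FR$ and $RF$ are spherical for every word $R$.
\end{lemm}

\begin{proof}
Sending the positions of $I$ to $o$ defines a simplicial map $\Delta(IR,w)\to K_I$. Build both complexes by adding the faces $g\in\Delta(R,w)$ one at a time, by increasing dimension. At the step $g$, put $L=\Delta(I,w\nc(g)^{-1})$. In the source, we attach $L*g$ along $L*\partial g$.

If $g\notin\Omega_I$, then $L=\{\varnothing\}$, and the same simplex is attached in the target. If $g\in\Omega_I$, then $L$ is contractible by Proposition~\ref{prop:contractible}, and in the target we attach $o*g$ along $o*\partial g$. The gluing lemma shows that the map is a homotopy equivalence after each step.

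Let $w\neq e$. The complex $\Omega_F$ consists of all faces with fewer than $\ell(w)$ vertices. So $K_F$ is a cone with cells of dimension $\ell(w)-1$ attached, and $FR$ is spherical. The argument for $RF$ is the same, with $\nc(g)^{-1}w$ in place of $w\nc(g)^{-1}$.
\end{proof}

\subsection{Enlarging a segment}

The next result is the key step. Its homological part adapts the usual change of rings argument for Koszul algebras~\cite[Chapter~2]{PP05}.

\begin{prop}\label{prop:enlarge}
Let $I$ and $J$ be segments, possibly for different compatible orders, such that every letter of $I$ is a letter of $J$. If $IR$ is spherical, then so is $JR$.
\end{prop}

We first set up some notation. A \emph{representation} $N$ is a functor from the poset $[e,y]$ to $\bk$-vector spaces. For any word $S$ and any $w\leq y$, put
\[
C_j(N,S,w):=\bigoplus_{g\in\Delta(S,w),\ \#g=j}N\big(w\nc(g)^{-1}\big).
\]
Deleting a letter of $g$ increases $w\nc(g)^{-1}$, so the alternating sum of the structure maps of $N$ is a differential. This complex is an exact functor of $N$. Denote its homology by $H_j(N,S,w)$. We say that $N$ is \emph{$(S,d)$-linear} if
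\[
H_j(N,S,w)=0\qquad\text{whenever }\ell(w)>j+d.
\]

For $v\leq y$, let $N_{v,I}(x)=\bk$ if $x\geq v$ and $I$ has no letter in $\TT(v^{-1}x)$, and let $N_{v,I}(x)=0$ otherwise. The support is convex, so identity maps between the nonzero spaces make $N_{v,I}$ a representation.

The complex $C(N_{v,I},S,w)$ is zero unless $v\leq w$. In that case it is the augmented chain complex of $\Delta(S,v^{-1}w)$ modulo that of its subcomplex $\Omega_I$. Lemma~\ref{lem:collapse} then gives
\begin{equation}\label{eq:homology}
H_j(N_{v,I},S,w)\simeq\widetilde H_{j-1}\big(\Delta(IS,v^{-1}w);\bk\big).
\end{equation}
In particular, $N_{v,I}$ is $(S,\ell(v))$-linear whenever $IS$ is spherical.

Finally, say that $I$ \emph{kills} $N$ if the map $N(x)\to N(x')$ is zero whenever $x\leq x'$ and $I$ has a letter in $\TT(x^{-1}x')$. This property passes to subrepresentations, and it holds for each $N_{v,I}$. If $I$ kills $N$, every element of $N(v)$ is the image of $1\in N_{v,I}(v)$ under a morphism $N_{v,I}\to N$.

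\begin{lemm}\label{lem:syzygy}
Suppose that $IR$ is spherical, and let $F$ be a full segment. Let $N$ be a representation that is killed by $I$ and vanishes on elements of length less than $d$. If $N$ is $(F,d)$-linear, then it is $(R,d)$-linear.
\end{lemm}

\begin{proof}
We use descending induction on $d$. If $d>\ell(y)$, then $N=0$.

The space $H_0(N,F,w)$ is the cokernel of $\bigoplus_{t\in\TT(w)}N(wt^{-1})\to N(w)$, and it vanishes for $\ell(w)>d$. So $N$ is generated by the spaces $N(v)$ with $\ell(v)=d$, and we have an exact sequence
\[
0\lra N'\lra M\lra N\lra0,\qquad M:=\bigoplus_{\ell(v)=d}N(v)\otimes N_{v,I}.
\]
The kernel $N'$ is killed by $I$ and vanishes in lengths at most $d$. The words $IF$ and $IR$ are spherical, so $M$ is both $(F,d)$-linear and $(R,d)$-linear by~\eqref{eq:homology}.

In the exact sequence
\[
H_{j+1}(N,F,w)\lra H_j(N',F,w)\lra H_j(M,F,w),
\]
the outer terms vanish for $\ell(w)>j+d+1$. Thus $N'$ is $(F,d+1)$-linear, and it is $(R,d+1)$-linear by induction. In the exact sequence
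\[
H_j(M,R,w)\lra H_j(N,R,w)\lra H_{j-1}(N',R,w),
\]
the outer terms now vanish for $\ell(w)>j+d$. Hence $N$ is $(R,d)$-linear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:enlarge}]
The representation $N_{e,J}$ is killed by $J$, hence by $I$. It is $(F,0)$-linear because $JF$ is spherical. By Lemma~\ref{lem:syzygy} and~\eqref{eq:homology}, the reduced homology of $\Delta(JR,w)$ vanishes in degrees less than $\ell(w)-1$. This holds over every field, hence over $\mathbb Z$.

By the Hurewicz theorem, it remains to show that $K_J$ is simply connected when $\ell(w)\geq3$. We have $\Omega_I\subseteq\Omega_J$, so $K_J$ is the union of $K_I$ and $o*\Omega_J$. If $\Omega_J$ has no faces, then $K_J=K_I$ and we are done. Otherwise the connected complex $K_J$ is a union of two simply connected subcomplexes, so its fundamental group is free by van Kampen's theorem. Since $H_1(K_J;\mathbb Z)=0$, this group is trivial.
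\end{proof}

\subsection{Links of faces}

From now on, $\prec$ is a compatible order on $\TT(c)$ and $F$ is its full segment.

\begin{theo}\label{theo:cm}
For every $w\in NC$, the complex $\Delta(F,w)$ is homotopy Cohen--Macaulay of dimension $\ell(w)-1$.
\end{theo}

\begin{proof}
Let $f=\{t_1\succ\dots\succ t_k\}$ be a face. Put $p_i=t_1\cdots t_i$ for $0\leq i\leq k$, and $y=wp_k^{-1}$. For $r\in\TT(y)$, put $r_i=p_i^{-1}rp_i$. The product
\[
w=t_1\cdots t_i\cdot(p_i^{-1}yp_i)\cdot t_{i+1}\cdots t_k
\]
is length-additive. Hence $p_i^{-1}yp_i\in NC$, and $r_i$ is not a letter of $f$.

Comparing the reflections $r_i$ under $\prec$ defines a compatible order $\prec_i$ on $\TT(y)$. With the conventions $t_0=+\infty$ and $t_{k+1}=-\infty$, its full segment splits as $Y_iQ_iZ_i$, where
\[
Y_i=\{r : r_i\succ t_i\},\quad Q_i=\{r : t_i\succ r_i\succ t_{i+1}\},\quad Z_i=\{r : t_{i+1}\succ r_i\}.
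\]
Note that $Y_0$ and $Z_k$ are empty.

A face of the link of $f$ consists of decreasing words $g_0,\dots,g_k$, with the letters of $g_i$ between $t_i$ and $t_{i+1}$, such that $g_0t_1g_1\cdots t_kg_k$ is below $w$. Move $t_1,\dots,t_k$ to the right by Hurwitz moves. This conjugates each letter of $g_i$ by $p_i$, and the condition becomes that the concatenation of the conjugated words is below $y$. Therefore the link of $f$ is isomorphic to
\[
\Delta(Q_0Q_1\cdots Q_k,\,y).
\]

Let $0\leq i<k$ and $r\in\TT(y)$. The words $r_it_{i+1}$ and $t_{i+1}r_{i+1}$ are distinct factorizations of the same element of $NC$. The first is increasing if $r\in Z_i$, and the second is increasing if $r\in Y_{i+1}$. By compatibility, these cannot both happen. So every letter of $Y_{i+1}$ is a letter of $Y_iQ_i$.

We now show, by descending induction on $i$, that the word $Y_iQ_iQ_{i+1}\cdots Q_k$ is spherical. For $i=k$ it is a full segment, and Lemma~\ref{lem:collapse} applies. To pass from $i+1$ to $i$, apply Proposition~\ref{prop:enlarge} with
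\[
I=Y_{i+1},\qquad J=Y_iQ_i,\qquad R=Q_{i+1}\cdots Q_k.
\]
The case $i=0$ says that the link of $f$ is $(\ell(w)-k-2)$-connected. In particular it has a vertex when $k<\ell(w)$. So $\Delta(F,w)$ is pure of dimension $\ell(w)-1$, and the link of $f$ has dimension $\ell(w)-k-1$.
\end{proof}

\subsection{Shellability in rank three}

The following statement applies in particular to $G(d,d,3)$, $G_{24}$ and $G_{27}$. Together with Proposition~\ref{prop:contractible} and Theorem~\ref{theo:cm}, it proves Theorem~\ref{theo:cm_intro}.

\begin{prop}
If $n\leq3$, then $\Delta^+$ is shellable.
\end{prop}

\begin{proof}
For $n\leq2$, the complex is a point or a path. Let $n=3$. For $b\in\TT(c)$, let $P_b=\Delta(I,b^{-1}c)$, where $I$ is the segment of all letters smaller than $b$. By Lemma~\ref{lem:rank2}, $P_b$ is a path whenever it has a vertex. The triangles with largest vertex $b$ are the cones with apex $b$ over the edges of $P_b$.

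We add these families of triangles in decreasing order of $b$. The first family is shelled by following its path. Now suppose that $b$ is not the largest letter and that $P_b$ has an edge. Let $X$ be the union of the triangles already added. By purity, a face $g$ of $b*P_b$ lies in $X$ if and only if $sg$ is below $c$ for some $s\succ b$.

Suppose that a face $g$ of $P_b$ has this property. Then $\TT(c\nc(g)^{-1})$ contains $b$ and a larger letter. If $s$ is the successor of $b$ in this set, then $sbg$ is below $c$ by Lemma~\ref{lem:consecutive}. Thus $b*g$ lies in $X$, and $g$ has at most one vertex. It follows that $X\cap(b*P_b)=b*V$, for a set $V$ of vertices of $P_b$.

The link of $b$ is connected by Theorem~\ref{theo:cm}, and it has a vertex larger than $b$ by Lemma~\ref{lem:consecutive}. Some edge of the link therefore joins such a vertex to $P_b$, so $V$ is nonempty. Add the triangles of $b*P_b$ by starting at a vertex of $V$ and moving outwards along the path, first in one direction and then in the other. Each new triangle meets the union of the earlier ones in one or two edges through $b$. This gives a shelling.
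\end{proof}

\section{Perspectives}\label{sec:persp}

\subsection{Shellability}

Of the conjectures in~\cite[Section~9.1]{JVN}, only the shellability of $\Delta^+$ for $n\geq4$ remains. Our proof of Theorem~\ref{theo:cm} does not order the facets, because the kernels in Lemma~\ref{lem:syzygy} have no evident basis indexed by faces. A combinatorial replacement for that lemma would be a natural next step.

\subsection{A case-free proof}

The classification of reflection groups enters only through Theorems~\ref{theo:bessis} and~\ref{theo:muhle}. Case-free proofs of these two results would make Theorems~\ref{theo:main}--\ref{theo:cm_intro} case-free as well.

\end{document}
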